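# Berry–Esseen theorems for products of free operators: eigenvalues and singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the free multiplicative central limit theorem for Brown measures under Lindeberg's condition, with no invariance assumption on the steps. For steps of small norm the error has the optimal Berry–Esseen order. The main tool is an anti-concentration inequality for arbitrary free products, derived from an exact multiplicative identity. For singular values we prove the Berry–Esseen inequality with an absolute constant, a matching lower bound, and optimal rates in every Wasserstein distance $W_r$, $1\le r\le\infty$.

## 1. Introduction

Operators are affiliated with a von Neumann algebra carrying a faithful normal tracial state $\tau$, and "free" means $*$-free. For $a\in L^2(\tau)$ put $U_a(z)=\tau\log|z-a|$. The Brown measure $\frac1{2\pi}\Delta U_a$ plays the role of the eigenvalue distribution of $a$ [HS]. We write $d_K$ for the Kolmogorov distance. Given a variance $t>0$, we put $\ell=\min(1,\sqrt t)$. Constants $c,C$ are absolute unless stated otherwise.

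### Previous results

**Singular values.** Let $\lambda_t$ be the free multiplicative semicircular law. It has $S$-transform $e^{-t(m+1/2)}$ and compact support in $(0,\infty)$. Weak convergence to $\lambda_t$ is well understood [BW, CG].

To my knowledge, the only rates are those of Banna, Gilliers and Tseng [BGT], for products $g(x_1/\sqrt n)\cdots g(x_n/\sqrt n)$. Assuming more than six moments, they obtain at best $n^{-1/20}$ in $d_K$, $n^{-1/10}$ in $W_1$, and $n^{-1/(12r)}$ in $W_r$ for $r>4$.

For free *sums*, the optimal bound in $d_K$ is due to Chistyakov and Götze [CG] for identically distributed summands, and to Maejima and Sakuma [MS] in general.

**Eigenvalues.** For $\zeta\in\mathbb C$ with $|\zeta|\le t$, let $w$ be the elliptic free Brownian motion with $\tau(w_1^*w_1)=t$ and $\tau(w_1^2)=\zeta$. Let $b_{t,\zeta}$ be the value at time 1 of the solution of the Itô equation $db=b\,dw$, $b_0=1$. By the Itô isometry [BS] and Gronwall's lemma, it is the $L^2$-limit of the Euler products $\prod_{j\le k}(1+w_{j/k}-w_{(j-1)/k})$.

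Up to scalar factors, these are the free multiplicative Brownian motions whose Brown measures were computed in [DHK, HH]. They describe the eigenvalues of Brownian motions on $\mathrm{GL}(N,\mathbb C)$ [BCKP].

The Brown measure is discontinuous under convergence of $*$-moments, so a central limit theorem for it does not follow from the usual one. Driver, Hall, Ho, Kemp, Nemish, Nikitopoulos and Parraud [D+] proved such a theorem, the "lima bean law", for identically distributed $R$-diagonal steps and a unitary initial condition. In that setting they also obtain convergence of densities, which we do not study. $R$-diagonality forces $\zeta=0$ and excludes self-adjoint steps.

### New results

**Theorem 1 (eigenvalues).** Let $a_0,x_1,\dots,x_n$ be free, with $a_0$ bounded, $x_j\in L^2$ and $\tau(x_j)=0$. Put
$$\Pi=a_0(1+x_1)\cdots(1+x_n),\qquad t=\sum\tau(x_j^*x_j)>0,\qquad \zeta=\sum\tau(x_j^2),$$
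and let $b=b_{t,\zeta}$ be free from $a_0$.

(a) If $\max\|x_j\|\le\ell/800$, then
$$\sup_{z\ne0}|U_\Pi(z)-U_{a_0b}(z)|\le C\ell^{-3}\sum\tau|x_j|^3 .$$

(b) In general, let $L=\sum\tau\min(|x_j|^2,|x_j|^3)$ and $p=\sum\tau(1_{|x_j|>\ell/6400})$, so that $p\le C_tL$. If $L\le c_t$, then for all $z\neq0$,
$$|U_\Pi(z)-U_{a_0b}(z)|\le C_{t,\|a_0\|}\Big(L+p\log\big(2+\tfrac1p+\tfrac1{|z|}\big)\Big).$$

For triangular arrays with fixed $t,\zeta,a_0$, the condition $L\to0$ is Lindeberg's condition. By (b) it gives $U_\Pi\to U_{a_0b}$ in $L^1_{\rm loc}$, so **the Brown measure of $\Pi$ converges weakly to that of $a_0b$**.

This covers $x_j=y_j/\sqrt n$ for free copies $y_j$ of any nonzero centered $y\in L^2$. If $y$ has a moment of order greater than 3, the error against $C_c^2$ test functions is $O(n^{-1/2})$.

The main ingredient is the following inequality of Kolmogorov–Rogozin type.

**Theorem 2 (anti-concentration).** Let $a_1,\dots,a_n$ be free and let $K\ge10$. Suppose that, for $j$ in some index set $I$, we have $\|a_j\|_2<2$ and $K\|a_j-\tau a_j\|_2<1$, and that
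$$\sum_{j\in I}\tau\min\big(1,K^2|a_j-\tau a_j|^2\big)>2000 .$$
Then for all $z\ne0$ and $\eta>0$,
$$\tau\big(1_{[0,\eta]}(|z-a_1\cdots a_n|)\big)\le(2K+1)\eta/|z| .$$

For free $a_j$, the law of $|a_1\cdots a_n|^2$ is the free multiplicative convolution $\boxtimes$ of the laws of the $|a_j|^2$. We write $\log\mu$ for the image of $\mu$ under the logarithm.

**Theorem 3 (singular values).** Let $\xi_j$ be centered real random variables with variances $\sigma_j^2$, and let $t=\sum\sigma_j^2>0$. Let $\mu$ be the $\boxtimes$-product of the laws of the $e^{\xi_j}$. Put
$$\Lambda=\ell^{-3}\Big|\sum\mathbb E\,\xi_j^31_{|\xi_j|\le\ell}\Big|+\sum\mathbb E\min\big(\xi_j^4/\ell^4,\ \xi_j^2/\ell^2\big).$$

(a) $d_K(\mu,\lambda_t)\le C\Lambda$. In particular, $d_K(\mu,\lambda_t)\le C\ell^{-2-\delta}\sum\mathbb E|\xi_j|^{2+\delta}$ for $0<\delta\le1$.

(b) Conversely, $\Lambda\le C_t\big(d_K(\mu,\lambda_t)+\sum\sigma_j^4\big)$.

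(c) If all $|\xi_j|\le c\ell$, then $W_\infty(\log\mu,\log\lambda_t)\le C\ell\Lambda$.

For equal variances and fixed $t$, this determines the order of $d_K$ up to $O(1/n)$, whatever the laws of the factors.

**Theorem 4 (the model of [BGT]).** Let $0<\gamma\le1$. Let $x_j$ be free, self-adjoint and centered, with variance $\sigma^2>0$ and $\sup_j\tau|x_j|^{2+\gamma}<\infty$. Let $g:\mathbb R\to\mathbb C$ be Borel and $C^{2,\gamma}$ near $0$, with $g(0)=1$ and $\operatorname{Re}g'(0)\ne0$.

Put $f=\log|g|^2$ and $t=f'(0)^2\sigma^2$. Let $\nu_n$ be the law of $|g(x_1/\sqrt n)\cdots g(x_n/\sqrt n)|$, and let $\nu$ be the law of $(e^{f''(0)\sigma^2/2}Y)^{1/2}$ with $Y\sim\lambda_t$.

(a) $d_K(\nu_n,\nu)=O(n^{-\gamma/2})$. If $\sup\|x_j\|<\infty$, then also $W_\infty(\nu_n,\nu)=O(n^{-\gamma/2})$.

(b) For $1\le r<\infty$ we have $W_r(\nu_n,\nu)=O(n^{-\gamma/2})$, provided that for each $\epsilon>0$,
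$$\sum_{j\le n}\tau\Big[\big(1+|g(x_j/\sqrt n)|^{r\vee2}\big)1_{|x_j|>\epsilon\sqrt n}\Big]=O(n^{-r\gamma/2}).\tag{1}$$

By Markov's inequality, (1) holds for $g=\exp$ under a uniform exponential moment. It also holds when $|g(x)|\le C(1+|x|)^k$ and the moments of order $\max(2+r\gamma,\,k(r\vee2))$ are bounded. Section 6 shows that the rates in Theorems 1(a) and 4 are optimal.

We shall use the standard **rank inequality** (cf. [BV]). If $a_j-a_j'$ has support projection of trace at most $p_j$, then the distribution functions of $|z-a_1\cdots a_n|$ and $|z-a_1'\cdots a_n'|$ differ by at most $\sum p_j$.

## 2. An exact identity for free products

We use $2\times2$ resolvents, as in the physics treatment of non-Hermitian products [BJN]. Let $E$ denote $\tau$ applied entrywise. The $L^p$-norms of matrices refer to the normalized trace.

A *quaternion* is a scalar matrix $\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix}$. It is a multiple of a unitary, and we write $|\cdot|$ for its norm.

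### One operator

Let $a\neq0$ be bounded, $z\in\mathbb C$, $\eta>0$ and $W=z-a$. Put
$$Z=\begin{pmatrix}z&-\eta\\ \eta&\bar z\end{pmatrix},\qquad A=\begin{pmatrix}a&0\\0&a^*\end{pmatrix},\qquad \mathcal R=(Z-A)^{-1}=\begin{pmatrix}D&Q\\-P&D^*\end{pmatrix},\tag{2}$$
where
$$D=W^*(WW^*+\eta^2)^{-1},\quad P=\eta(WW^*+\eta^2)^{-1},\quad Q=\eta(W^*W+\eta^2)^{-1}.$$
Define
$$G=E\mathcal R=\begin{pmatrix}d&u\\-u&\bar d\end{pmatrix},\qquad H=E[A\mathcal R]=ZG-1=\begin{pmatrix}m&v\\-\bar v&\bar m\end{pmatrix}.$$
Thus $u=\tau P=\tau Q$, $m=\tau(aD)=zd+\eta u-1$ and $v=\tau(aQ)=zu-\eta\bar d$. Further put
$$h=u/\eta=\|\mathcal R\|_2^2=\|D\|_2^2+\|Q\|_2^2,\qquad \chi=h-|G|^2=\|\mathcal R-G\|_2^2,$$
$$\rho=\frac{\tau(a^*Pa)}u,\qquad N=\rho u^2,\qquad \kappa=\sqrt{|m|^2+N},\qquad e=\frac{\chi}{h\rho|G|^2}.$$
Let $s_+>0>-s_-$ be the roots of $s^2-(2\operatorname{Re}m+1)s-N$. We call all these quantities the *data* of $(a,z,\eta)$.

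Substituting $a=z-W$ gives
$$\tau(aQa^*)=\tau(a^*Pa),\qquad h\rho=|Z|^2h-(2\operatorname{Re}m+1).$$
Also $|H|^2=|Z|^2|G|^2-(2\operatorname{Re}m+1)$. Together with the formulas for $m$ and $v$, this yields
$$dv-um=\eta\chi,\qquad \rho|G|^2-|H|^2=(2\operatorname{Re}m+1)\chi/h.\tag{3}$$

We also have
$$\big|\sqrt\rho-|z|\big|\le h^{-1/2},\qquad \big|\sqrt\rho\,|G|-\kappa\big|\le2.\tag{4}$$
The first bound is the triangle inequality for $\sqrt{h\rho}=\|(\bar z-W^*)(WW^*+\eta^2)^{-1/2}\|_2$. Since $|d|\le\sqrt h$ and $|zd-m|\le1$, it implies $\big|\sqrt\rho|d|-|m|\big|\le2$. The second bound follows because $\rho|G|^2=\rho|d|^2+N$.

**Lemma 5.** For $\mathbf w\in\mathbb C^2$ define $(f',-k)^T=G\mathbf w$ and $(f,-k')^T=H\mathbf w$. If $uf=s_+k$, then $\rho uf'=s_+k'$. In that case $J=f\bar k$ and $J'=f'\overline{k'}$ are nonnegative, and
$$(1-s_+e)J'=(1+s_-e)J.$$

*Proof.* For $\mathbf w=(\alpha,\beta)^T$ and real $s$,
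$$\rho uf'-sk'=(\rho ud-s\bar v)\alpha+(N+s\bar m)\beta,$$
$$uf-sk=u(m-s)\alpha+(uv+s\bar d)\beta .$$
By (3), the determinant of these two linear forms is
$$N(dv-um)-s^2\,\overline{(dv-um)}+su(\rho|G|^2-|H|^2)=\eta\chi\big(N-s^2+(2\operatorname{Re}m+1)s\big).$$
It vanishes at $s=s_+$. The second form is then nonzero, since $s_+>\operatorname{Re}m$. This proves the first claim, and hence $J,J'\ge0$.

Direct expansion and (3) give
$$J'-J=\eta\chi|\mathbf w|^2=\eta\chi\,(|f'|^2+|k|^2)/|G|^2.$$
Finally, $|f'|^2=s_+J'/(\rho u)$ and $|k|^2=uJ/s_+=s_-J/(\rho u)$. Therefore $J'-J=e(s_+J'+s_-J)$. ∎

### Subordination

Call a matrix of bounded operators *admissible* if it has the form $\begin{pmatrix}y&-y_1\\y_2&y^*\end{pmatrix}$ with $y_1,y_2$ positive and invertible.

If $M$ is admissible, then $M$ is invertible and $-M^{-1}$ is admissible. Indeed, multiplying by $\operatorname{diag}(y_1^{-1/2},y_2^{-1/2})$ on the left and by $\operatorname{diag}(y_2^{-1/2},y_1^{-1/2})$ on the right reduces this to (2). Conditional expectations also preserve admissibility.

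The next lemma is a form of Voiculescu's subordination theorem [V]. We include a proof, based on a factorization going back to Haagerup [H].

**Lemma 6.** Let $\mathcal B,\mathcal C$ be free von Neumann subalgebras. Let $A=\operatorname{diag}(a,a^*)$ with $a\in\mathcal B$, and let $\mathcal Z\in M_2(\mathcal C)$ be admissible. There is an admissible $\Omega\in M_2(\mathbb C)$ such that $E_{\mathcal B}(\mathcal Z-A)^{-1}=(\Omega-A)^{-1}$. Moreover,
$$(\Omega-A)\,E_{\mathcal B}[(\mathcal Z-A)^{-1}Y]\in M_2(\mathbb C)\qquad\text{for all }Y\in M_2(\mathcal C).$$

*Proof.* Let $\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $\mathcal Z_r=\mathcal Z+r\mathsf J$ for $r\ge0$. The matrix $A+[E_{\mathcal B}(\mathcal Z_r-A)^{-1}]^{-1}$ is admissible and real-analytic in $r$. Both claims assert that certain real-analytic functions of $r$ take values in $M_2(\mathbb C)$. It therefore suffices to prove them for large $r$.

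For a scalar matrix $\Sigma$ with $\|\Sigma-EA\|\le1$, set
$$\Omega=\Sigma+[E(\mathcal Z_r-\Sigma)^{-1}]^{-1}=r\mathsf J+O(1),$$
$$\Sigma'=\Omega-[E(\Omega-A)^{-1}]^{-1}=EA+O(1/r).$$
By Brouwer's theorem, $\Sigma\mapsto\Sigma'$ has a fixed point. At this point put $G_0=(\Omega-\Sigma)^{-1}$ and write
$$(\Omega-A)^{-1}=(1+\alpha)G_0,\qquad(\mathcal Z_r-\Sigma)^{-1}=(1+\beta)G_0.$$
Then $\alpha\in M_2(\mathcal B)$ and $\beta\in M_2(\mathcal C)$ are centered and of norm $O(1/r)$. We have
$$G_0(\mathcal Z_r-A)=(1+\alpha)^{-1}+(1+\beta)^{-1}-1=(1+\beta)^{-1}(1-\beta\alpha)(1+\alpha)^{-1}.$$
Hence
$$(\mathcal Z_r-A)^{-1}Y=(1+\alpha)\sum_{k\ge0}(\beta\alpha)^k(1+\beta)G_0Y.$$
By freeness, $E_{\mathcal B}$ annihilates the terms with $k\ge1$. What remains is $(\Omega-A)^{-1}G_0^{-1}E[(1+\beta)G_0Y]$, which proves both claims. ∎

### Products

Let $a_j\in\mathcal B_j$ be invertible elements of free von Neumann subalgebras. Put $\Pi=a_1\cdots a_n$, $p_j=a_1\cdots a_j$ and $q_j=a_{j+1}\cdots a_n$. Data without subscripts now refer to $(\Pi,z,\eta)$.

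**Proposition 7.** There are $z_j\in\mathbb C$ and $\eta_j>0$ such that the data of $(a_j,z_j,\eta_j)$, written with subscript $j$, have the following properties.

(i) $E_{\mathcal B_j}[q_jDp_{j-1}]=D_j$, $m_j=m$ and $N_j=N$.

(ii) $Z_j$ is continuous in $\eta$, and $|Z_j|\to\infty$ as $\eta\to\infty$.

(iii) If $\kappa\ge10$, then
$$\frac{1+s_-e}{1-s_+e}=\prod_j\frac{1+s_-e_j}{1-s_+e_j}\qquad\text{and}\qquad\sum_j\frac{\chi_j}{h_j}\le4 .$$

*Proof.* Fix $j$, and let $U=\operatorname{diag}(p_{j-1},q_j^*)$ and $V=\operatorname{diag}(q_j,p_{j-1}^*)$. Then
$$V\mathcal RU=(U^{-1}ZV^{-1}-A_j)^{-1},$$
and $U^{-1}ZV^{-1}$ is admissible with entries free from $\mathcal B_j$.

The matrix given by Lemma 6 can be written as $\Omega_j=S_jZ_jS_j^{-1}$, with $S_j=\operatorname{diag}(1,c_j)$ and $c_j>0$. This defines $z_j$ and $\eta_j$, and gives
$$E_{\mathcal B_j}[V\mathcal RU]=S_j\mathcal R_jS_j^{-1}.\tag{5}$$
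The left side is continuous in $\eta$ and tends to $0$ as $\eta\to\infty$. So $\Omega_j^{-1}\to0$, and $|Z_j|^2=\det\Omega_j\to\infty$. This proves (ii).

The $(1,1)$ entry of (5) gives the first claim of (i), and hence $m=\tau(a_jD_j)=m_j$. Put $\theta_j=\tau(p_j^*Pp_j)$ and $\tilde\theta_j=\tau(q_jQq_j^*)$. The off-diagonal entries of (5) give
$$\theta_{j-1}=c_ju_j,\quad\theta_j=c_j\rho_ju_j,\quad\tilde\theta_j=u_j/c_j,\quad\tilde\theta_{j-1}=\rho_ju_j/c_j .$$
Thus $\theta_{j-1}\tilde\theta_{j-1}=N_j=\theta_j\tilde\theta_j$. Since $\theta_0\tilde\theta_0=N$, this proves (i). In particular, $\kappa$ and $s_\pm$ are the same for all factors and for $\Pi$.

For $\mathbf w\in\mathbb C^2$ write $\mathcal R\mathbf w=(\phi,-\psi)^T$, and put $f_j=\tau(q_j\phi)$ and $k_j=\tau(p_j^*\psi)$. Lemma 6 with $Y=U^{-1}$ gives $E_{\mathcal B_j}[V\mathcal R\mathbf w]=S_j\mathcal R_j\mathbf w_j$ for some $\mathbf w_j\in\mathbb C^2$. Apply $E$, before and after multiplying by $A_j$:
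$$(f_j,\,-k_{j-1}/c_j)^T=G_j\mathbf w_j,\qquad(f_{j-1},\,-k_j/c_j)^T=H_j\mathbf w_j .$$
Choose $\mathbf w\ne0$ with $\theta_0f_0=s_+k_0$. By Lemma 5 and induction, $\theta_jf_j=s_+k_j$ for all $j$, and the numbers $J_j=f_j\bar k_j\ge0$ satisfy
$$(1-s_+e_j)J_j=(1+s_-e_j)J_{j-1}.$$
Lemma 5 applied to $\Pi$ itself gives $(1-s_+e)J_n=(1+s_-e)J_0$.

Now let $\kappa\ge10$. By (4), $e\le(\kappa-2)^{-2}$. Also $s_+\le2\kappa+1$, so $s_+e\le1/3$.

If $J_0=0$, then $J_n=0$, so $k_0=f_n=0$ and $G\mathbf w=0$, which is impossible. Hence $J_0>0$, and inductively all $J_j$ and all $1-s_+e_j$ are positive. The product formula follows.

Its $j$th factor is at least $1+(s_++s_-)e_j$, and its left side is at most $1+\frac32(s_++s_-)e$. So $\sum e_j\le\frac32e$. Using (4) for each factor,
$$\sum\frac{\chi_j}{h_j}\le(\kappa+2)^2\sum e_j\le\frac32\Big(\frac{\kappa+2}{\kappa-2}\Big)^2<4.\qquad∎$$

## 3. Proof of Theorem 2

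We first show that, for bounded $a_j$ satisfying the hypotheses,
$$\kappa\le K\qquad\text{for all }z\in\mathbb C,\ \eta>0.\tag{6}$$
Invertible elements are norm dense in a finite von Neumann algebra, and the hypotheses are strict inequalities. So we may assume that each $a_j$ is invertible.

Suppose $\kappa>K$. We claim that for $j\in I$,
$$\tau\min(1,K^2|a_j-\tau a_j|^2)\le460\,\chi_j/h_j.\tag{7}$$
By Proposition 7(iii), the sum of the left sides is then at most $1840$, a contradiction.

To prove (7), drop the subscript $j$. We may assume $\chi/h\le1/2$. Then $h\le2|G|^2$, and $\delta:=\chi/|G|^2\le2\chi/h$. Cauchy–Schwarz gives $|H|\le\|a\|_2\sqrt h\le3|G|$. By (4),
$$\kappa-2\le\sqrt\rho\,|G|\le|ZG|+1\le3|G|+2 .$$
Hence $|G|\ge\kappa/5\ge K/5$.

Let $X=A-EA$, and let $\Sigma$ be the quaternion $HG^{-1}-EA=E[X(\mathcal R-G)]G^{-1}$. Cauchy–Schwarz gives $|\Sigma|\le\|X\|_2\sqrt\delta\le\sqrt\delta/K$.

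Since $Z=G^{-1}+EA+\Sigma$, we have $\mathcal R=(1-T)^{-1}G$ with $T=G(X-\Sigma)$. The matrix $B=(\mathcal R-G)G^{-1}$ satisfies $\|B\|_2^2=\delta$ and $T=(1-T)B$. As $\|(1+TT^*)^{-1/2}(1-T)\|\le2$, we obtain
$$\|\min(1,|T|)\|_2^2\le2\|(1+TT^*)^{-1/2}T\|_2^2\le8\delta .$$
Now $|T|=|G|\,|X-\Sigma|$, so $\|\min(1,K|X-\Sigma|)\|_2\le\sqrt{200\delta}$. The singular numbers of $X$ and $X-\Sigma$ differ by at most $|\Sigma|$. Therefore
$$\|\min(1,K|X|)\|_2^2\le(\sqrt{200}+1)^2\delta\le230\,\delta.$$
This proves (7), and hence (6).

Return to the data of $(\Pi,z,\eta)$. Cauchy–Schwarz gives $|v|^2=|\tau(\Pi Q)|^2\le N\le K^2$. Also $\eta\|D\|\le1/2$. So $|z|u=|v+\eta\bar d|\le K+1/2$. Finally,
$$\tau\big(1_{[0,\eta]}(|z-\Pi|)\big)\le2\eta u\le(2K+1)\eta/|z| .$$
For unbounded $a_j$, apply this to $a_j1_{|a_j|\le M}$ and let $M\to\infty$, using the rank inequality. ∎

## 4. Proof of Theorem 1

Fix $z$ and $\eta$, and put $F(a)=\frac12\tau\log(|z-a|^2+\eta^2)$. Along a smooth path, $\dot F=-\operatorname{Re}\tau(\dot aD)$. In particular, $F$ is Lipschitz in $L^2$. Moreover, $F(a)\downarrow U_a(z)$ as $\eta\downarrow0$.

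**Proposition 8.** In the setting of Theorem 1, let $|\zeta'|\le t'$. Suppose that $K\ge10$, $K^2\min(t,t')>2000$ and $\max\|x_j\|\le1/(16K)$. Then
$$|F(\Pi)-F(a_0b_{t',\zeta'})|\le K^2\big(|t-t'|+|\zeta-\zeta'|\big)+CK^3\sum\tau|x_j|^3 .$$
Also $|F(e^{s}\Pi)-F(\Pi)|\le K|s|$ for all $s\in\mathbb C$.

*Proof.* By continuity we may take $a_0$ invertible. For the last claim, absorb $e^s$ into $a_0$. The gradient of $F(e^s\Pi)$ in $s$ has modulus $|m|$, which is at most $K$ by (6).

Let $x_1',\dots,x_k'$ be the increments in the $k$th Euler product for $b_{t',\zeta'}$, taken free from $a_0$ and the $x_j$. Their norms are $O(k^{-1/2})$. For large $k$ consider the interpolation
$$\Pi_\vartheta=a_0\prod_j(1+x_j\cos\vartheta)\prod_i(1+x_i'\sin\vartheta),\qquad0\le\vartheta\le\pi/2 .$$
By (6), its data satisfy $\kappa\le K$ for all $\vartheta$ and $\eta$.

Consider a factor $a_j=1+x$ of $\Pi_\vartheta$ other than $a_0$. Put $X=\operatorname{diag}(x,x^*)$ and $\Gamma=(Z_j-1)^{-1}$, so that $\mathcal R_j=(\Gamma^{-1}-X)^{-1}$. Whenever $|\Gamma|\le4K$, the Neumann series gives $\|\mathcal R_j-\Gamma\|\le|\Gamma|/3$.

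Suppose $|\Gamma|=4K$. Then $|G_j|\ge8K/3$, while $\sqrt{\rho_j}\ge1-\|x\|\ge1/2$. Thus $\sqrt{\rho_j}|G_j|\ge4K/3>\kappa+2$, contradicting (4). By Proposition 7(ii), it follows that $|\Gamma|<4K$ for every $\eta$. Consequently $\|\mathcal R_j\|\le6K$.

Write $\Gamma=\begin{pmatrix}\alpha&\beta\\-\beta&\bar\alpha\end{pmatrix}$ with $\beta>0$. Since $\|\mathcal R_j-\Gamma\|_2\le CK^2\|x\|_2$, Proposition 7(i) gives
$$m=\tau(a_jD_j)=\alpha+O(K^2\|x\|_2),$$
$$N=\tau(P_j)\,\tau(a_j^*P_ja_j)=\beta^2+O(K^3\|x\|_2).$$
Next, $\mathcal R_j=\Gamma+\Gamma X\Gamma+\Gamma X\Gamma X\mathcal R_j$ and $(\Gamma X\Gamma)_{11}=\alpha^2x-\beta^2x^*$. Using $\tau(\dot x)=0$ and Hölder's inequality, we get
$$\tau(\dot xD_j)=m^2\tau(\dot xx)-N\tau(\dot xx^*)+O\big(K^3\|\dot x\|_3\|x\|_3^2\big).$$

By Proposition 7(i), $\frac{d}{d\vartheta}F(\Pi_\vartheta)$ is minus the real part of the sum of these terms. The coefficients $m$ and $N$ are the same for every factor, so the sum equals
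$$\sin\vartheta\cos\vartheta\,\big[m^2(\zeta'-\zeta)-N(t'-t)\big]+O\Big(K^3\sum\tau|x_j|^3+K^3\sum\tau|x_i'|^3\Big).$$
Integrate in $\vartheta$ and let $k\to\infty$. ∎

**Part (a).** Take $K=50/\ell$, $t'=t$ and $\zeta'=\zeta$, and let $\eta\downarrow0$. The potentials are finite for $z\neq 0$ by Theorem 2.

**Part (b).** Here constants may depend on $t$, and also on $\|a_0\|$ in the last step. Take $K=100/\ell$ and $\epsilon=1/(64K)=\ell/6400$. Put
$$y_j=x_j1_{|x_j|\le\epsilon},\qquad \tilde x_j=\frac{y_j-\tau y_j}{1+\tau y_j}.$$
Then $\|\tilde x_j\|\le1/(16K)$. For $k=0,1,2$ we have $\sum\tau(|x_j|^k1_{|x_j|>\epsilon})\le CL$. In particular, $\sum|\tau y_j|\le CL$. Also
$$|\tau(x_j^2)-\tau(y_j^2)|\le\|x_j-y_j\|_2^2+2\epsilon\|x_j-y_j\|_1.$$
Hence the parameters of $(\tilde x_j)$ are $t+O(L)$ and $\zeta+O(L)$. Moreover,
$$\Pi':=a_0\prod(1+y_j)=e^{s}a_0\prod(1+\tilde x_j)\quad\text{with }s=O(L).$$
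For small $L$, Proposition 8 gives $|U_{\Pi'}(z)-U_{a_0b}(z)|\le CL$.

For small $L$, Theorem 2 applies to $\Pi'$. It also applies to $\Pi$, because $\|x_j\|_2^2\le L^{2/3}+L$ and
$$\sum\tau\min(1,K^2|x_j|^2)\ge K^2\sum\|y_j\|_2^2\ge K^2t/2 .$$
By freeness, $\|\Pi\|_2$ and $\|\Pi'\|_2$ are at most $C$. Let $\Phi,\Phi'$ be the distribution functions of $|z-\Pi|$ and $|z-\Pi'|$, and put $M=|z|+C$. The rank inequality, Theorem 2 and Chebyshev's inequality give
$$|U_\Pi(z)-U_{\Pi'}(z)|\le\int_0^\infty|\Phi(r)-\Phi'(r)|\frac{dr}r\le\int_0^\infty\min\Big(p,\frac{Cr}{|z|},\frac{M^2}{r^2}\Big)\frac{dr}r .$$
Splitting at $r=p|z|$ and $r=M/\sqrt p$ bounds this by $Cp\log(2+1/p+1/|z|)$. ∎

## 5. Proof of Theorem 3

We truncate and expand a linearizing transform, as [MS] do for sums. In place of a smoothing inequality we use a transport argument, Lemma 10, which controls all quantiles at once.

Let $\mu$ be the law of $e^\xi$. Put
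$$\psi(u)=\int\frac{ux}{1-ux}\,d\mu(x),\qquad S(m)=\Big(1+\frac1m\Big)\psi^{-1}(m),\qquad R=-\log S.$$
The function $R$ is defined on $(-1,0)$, is analytic near $0$ when $\mu$ has compact support, and is additive under $\boxtimes$ [BV]. Write $\hat m=m+\frac12$. For $\lambda_t$ we have $R(m)=t\hat m$.

Define
$$\phi_m(x)=\frac{e^x-1}{1-m(e^x-1)}=\frac{y}{1-\hat my},\qquad y=2\tanh(x/2).$$
A direct computation gives $\psi\big(\frac m{1+m}e^{-r}\big)-m=m(1+m)\,\mathbb E\phi_m(\xi-r)$. So $R(m)$ is the root $r$ of
$$\mathbb E\phi_m(\xi-r)=0.\tag{8}$$

**Lemma 9.** Let $K\ge2$, $\mathbb E\xi=0$, $\mathbb E\xi^2=\sigma^2$ and $|\xi|\le c/K$, with $c$ small. Then $R$ extends analytically to $|m|<2K$, and there
$$R(m)=\hat m\sigma^2+(\hat m^2-\tfrac1{12})\,\mathbb E\xi^3+O(K^3\mathbb E\xi^4).$$
Moreover, $\operatorname{Re}R'\ge\sigma^2/2$ on $|m|\le K$.

*Proof.* For $|m|<2K$ and complex $|x|\le2c/K$,
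$$\phi_m(x)=x+\hat mx^2+(\hat m^2-\tfrac1{12})x^3+O(K^3|x|^4),$$
$$\phi_m'(x)=1+2\hat mx+O(K^2|x|^2).$$
On the disc $|r|\le\sigma$, the map $r\mapsto r+\mathbb E\phi_m(\xi-r)$ has derivative $O(K|r|+K^2\sigma^2)$. Its value at $0$ is $O(K\sigma^2)$. It is therefore a contraction of this disc.

Its fixed point is analytic in $m$, is $O(K\sigma^2)$, and agrees with $R$ near $m=0$. The derivative bound now gives $R=\mathbb E\phi_m(\xi)+O(K^3\sigma^4)$, which proves the expansion. In particular, $R=\hat m\sigma^2+O(cK\sigma^2)$, and Cauchy's estimate gives the last claim. ∎

**Lemma 10.** Let $\mu_0,\mu_1$ have compact support in $(0,\infty)$, and let $K\ge2$. Suppose that $R_0,R_1$ extend analytically to a neighborhood of the disc $|m|\le K$, with $\operatorname{Re}R_i'\ge2/K^2$ on that disc. Then each $\log\mu_i$ has density at most $K/\pi$, and
$$W_\infty(\log\mu_0,\log\mu_1)\le\delta:=\sup_{|m|\le K}|R_1-R_0| .$$

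*Proof.* For $0\le s\le1$ define
$$\mathcal T_s(m)=\log(1+1/m)+(1-s)R_0(m)+sR_1(m)$$
on the half-disc $\mathbb D=\{|m|<K,\ \operatorname{Im}m<0\}$. Let $\mathbb S=\{0<\operatorname{Im}z<\pi\}$. The $R_i$ are real on the real axis, so $\mathcal T_s$ behaves as follows on $\partial\mathbb D$.

- On the real segment, away from $0$ and $-1$, we have $\operatorname{Im}\mathcal T_s\in\{0,\pi\}$.
- At $0$ and $-1$, the real part tends to $+\infty$ and $-\infty$ respectively.
- On the arc, $\arg(1+1/m)\le2|\operatorname{Im}m|/K^2$ and $\operatorname{Im}R_i\le-2|\operatorname{Im}m|/K^2$. Hence $\operatorname{Im}\mathcal T_s\le0$.

Thus $\mathcal T_s:\mathcal T_s^{-1}(\mathbb S)\to\mathbb S$ is proper, and the number of preimages, with multiplicity, is constant.

For large $\operatorname{Re}z$, preimages lie near $0$ and solve
$$\frac m{1+m}\,e^{-(1-s)R_0(m)-sR_1(m)}=e^{-z}.$$
The left side is univalent near $0$, and is real and increasing on the real axis there. So there is exactly one preimage.

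We obtain an inverse $m_s:\mathbb S\to\mathbb D$, analytic in $z$ and smooth in $s$. It and its derivatives are $O(e^{-\operatorname{Re}z})$ as $\operatorname{Re}z\to\infty$. By analytic continuation, $m_i(z)=\psi_i(e^{-z})$ for $i=0,1$.

Let $\Psi(m)=\int_0^m(R_1-R_0)$. Differentiating $\mathcal T_s(m_s(z))=z$ gives $\partial_sm_s=-\partial_z\Psi(m_s)$. For $0<y<\pi$ set
$$T(s,x)=-\frac1\pi\int_x^\infty\operatorname{Im}m_s(x'+iy)\,dx' .$$
Then $\partial_xT=\frac1\pi\operatorname{Im}m_s\in[-K/\pi,0]$ and $\partial_sT=-\frac1\pi\operatorname{Im}\Psi(m_s)$.

As $\Psi$ is real on the real axis, $|\operatorname{Im}\Psi(m)|\le\delta|\operatorname{Im}m|$. Hence $|\partial_sT|\le-\delta\,\partial_xT$, and therefore
$$T(1,x+\delta)\le T(0,x)\le T(1,x-\delta).$$
Finally, $T(i,x)=\frac1\pi\int\arg(1-re^{-x-iy})\,d\mu_i(r)$. As $y\downarrow0$, this tends to $\mu_i((e^x,\infty))$ at continuity points. Both claims follow. ∎

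**Proposition 11.** There is $c_0\in(0,1)$ with the following property. Let $t>0$ and $M\in\mathbb R$. Let $|\xi_j|\le c_0\ell$, put $\xi_j^\circ=\xi_j-\mathbb E\xi_j$, and suppose that $t'=\sum\operatorname{Var}\xi_j\ge t/2$. Define
$$\Theta=\frac{|\sum\mathbb E\xi_j-M|}{\ell}+\frac{|t'-t|}{\ell^2}+\frac{|\sum\mathbb E(\xi_j^\circ)^3|}{\ell^3}+\frac{\sum\mathbb E(\xi_j^\circ)^4}{\ell^4}.$$
Let $\mu$ be the $\boxtimes$-product of the laws of the $e^{\xi_j}$, and let $\lambda$ be the dilation of $\lambda_t$ by $e^M$. Then
$$W_\infty(\log\mu,\log\lambda)\le C\ell\Theta,\qquad d_K(\mu,\lambda)\le C\Theta.$$

*Proof.* Take $K=3/\ell$, apply Lemma 9 to each $\xi_j^\circ$, and sum. On $|m|\le K$ this gives $|R_\mu-M-t\hat m|\le C\ell\Theta$ and $\operatorname{Re}R_\mu'\ge t/4\ge2/K^2$. Lemma 10 gives the first bound. Its density estimate then gives the second. ∎

**Parts (a) and (c).** Part (c) is the case $M=0$, $t'=t$ of Proposition 11.

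For (a), we may assume that $\Lambda$ is small. Put $\xi_j'=\xi_j1_{|\xi_j|\le c_0\ell}$ and $\Lambda_j=\mathbb E\min(\xi_j^4/\ell^4,\xi_j^2/\ell^2)$. For $k=0,1,2$,
$$\mathbb E|\xi_j|^k1_{|\xi_j|>c_0\ell}\le C\ell^k\Lambda_j .$$
Hence $\xi_j'$ has mean $O(\ell\Lambda_j)$ and variance $\sigma_j^2+O(\ell^2\Lambda_j)$. Its third central moment is $\mathbb E\xi_j^31_{|\xi_j|\le\ell}+O(\ell^3\Lambda_j)$, and its fourth is $O(\ell^4\Lambda_j)$.

So Proposition 11 applies to $(\xi_j')$ with $M=0$ and $\Theta\le C\Lambda$. By the rank inequality, the truncation changes $\mu$ by at most $C\Lambda$ in $d_K$.

**Part (b).** Lower bounds of this type are classical for independent sums [Ha]. Here constants depend on $t$. Put $\delta=d_K(\mu,\lambda_t)+\sum\sigma_j^4$. Since $\Lambda\le2t/\ell^2$, we may assume that $\delta$ is small.

For real $|\hat m|\le1/4$, we have $\phi_m'>0$, and $\phi_m$ and its first three derivatives are uniformly bounded. By integration by parts, the left sides of (8) for $\mu$ and for $\lambda_t$ differ by $O(\delta)$. The latter has derivative bounded away from $0$ near its root. So $R_\mu(m)=t\hat m+O(\delta)$.

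For a single factor, $\mathbb E\phi_m(\xi_j)=O(\sigma_j^2)$ and $\mathbb E\phi_m'(\xi_j-r)=1+O(\sigma_j^2+|r|)$. So $R_j(m)=\mathbb E\phi_m(\xi_j)+O(\sigma_j^4)$. With $y_j=2\tanh(\xi_j/2)\in(-2,2)$, additivity gives
$$\sum\mathbb E\frac{y_j}{1-\hat my_j}=t\hat m+O(\delta),\qquad|\hat m|\le\tfrac14.\tag{9}$$
Take the third divided difference at four fixed points $\hat m_0,\dots,\hat m_3$:
$$\sum_j\mathbb E\frac{y_j^4}{\prod_i(1-\hat m_iy_j)}=O(\delta).$$
The denominators are positive and bounded, so $\sum\mathbb Ey_j^4=O(\delta)$.

Now (9) says that the polynomial
$$\sum\mathbb Ey_j+\hat m\Big(\sum\mathbb Ey_j^2-t\Big)+\hat m^2\sum\mathbb Ey_j^3$$
is $O(\delta)$ on $[-\frac14,\frac14]$. Hence $\sum\mathbb E(\xi_j^2-y_j^2)$ and $\sum\mathbb Ey_j^3$ are $O(\delta)$. Finally,
$$\xi^2-y^2\ge c\min(\xi^4,\xi^2),\qquad y^3=\xi^31_{|\xi|\le\ell}+O(\min(\xi^4,\xi^2)).$$
Thus $\Lambda=O(\delta)$. ∎

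## 6. Proof of Theorem 4, and sharpness

We need a norm bound of Haagerup type (cf. [RX]).

**Lemma 12.** If the $x_j$ are free, bounded and centered, and $t=\sum\|x_j\|_2^2$, then
$$\|(1+x_1)\cdots(1+x_n)\|\le2e^{2t}(1+\max\|x_j\|).$$

*Proof.* On the free product Hilbert space, let $P_j$ project onto the reduced words starting in the $j$th algebra. Then $x_j=c_j+n_j+d_j$, where
$$c_j=P_jx_jP_j^\perp,\qquad n_j=P_jx_jP_j,\qquad d_j=P_j^\perp x_jP_j,$$
and $\|c_j\|=\|d_j\|=\|x_j\|_2$.

In a nonzero monomial with distinct indices, an $n_i$ or a $d_i$ can only be followed by a $d_j$. So the product equals $\sum_{I<J}c_IM_{IJ}d_J$. Here $I,J$ are increasing multi-indices, possibly empty, and $M_{IJ}=1+\sum_{I<j<J}n_j$ has norm at most $1+\max\|x_j\|$.

For fixed lengths $|I|=k$ and $|J|=l$, the $c_I$ have mutually orthogonal ranges, and so do the $d_J^*$. That part of the sum therefore has norm at most
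$$\Big(\sum\|c_IM_{IJ}d_J\|^2\Big)^{1/2}\le(1+\max\|x_j\|)\sqrt{t^{k+l}/(k!\,l!)}.$$
Sum over $k$ and $l$, using $\big(\sum_k\sqrt{t^k/k!}\big)^2\le2e^{2t}$. ∎

**Proof of Theorem 4.** Constants may depend on $g$, $r$ and the moment assumptions. Regard $X_j=x_j/\sqrt n$ as a real random variable. Choose $\epsilon$ so that $f$ is $C^{2,\gamma}$ and $|f|\le c_0\ell$ on $[-\epsilon,\epsilon]$. Put $\xi_j=f(X_j)1_{|X_j|\le\epsilon}$. Then
$$\xi_j=f'(0)X_j+\tfrac12f''(0)X_j^2+O(|X_j|^{2+\gamma}),$$
$$\xi_j^2=f'(0)^2X_j^2+O(|X_j|^{2+\gamma}),\qquad|\xi_j|^3=O(|X_j|^{2+\gamma}).$$
So, for large $n$, Proposition 11 applies with $M=f''(0)\sigma^2/2$ and $\Theta=O(n^{-\gamma/2})$.

Let $\nu_n'$ be the singular value law of the truncated product. It is within $O(n^{-\gamma/2})$ of $\nu$ in both $W_\infty$ and $d_K$. By the rank inequality,
$$d_K(\nu_n,\nu_n')\le p:=\sum\mathbb P(|X_j|>\epsilon)=O(n^{-\gamma/2}).$$
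If $\sup\|x_j\|<\infty$, then $\nu_n=\nu_n'$ for large $n$. This proves (a).

For (b), replace each factor by its modulus $a_j=|g(X_j)|$, which does not change $\nu_n$. For $u\ge2$, let $a_j^{(u)}$ equal $a_j$ where $a_j\le u$, and $1$ elsewhere. Note that $a_j>2$ forces $|X_j|>\epsilon$. By (1) and the expansions above, for large $n$ and uniformly in $u$,
$$\sum|\mathbb Ea_j^{(u)}-1|\le C,\qquad\mathbb Ea_j^{(u)}\ge\tfrac12,\qquad\sum\mathbb E(a_j^{(u)}-1)^2\le C.$$
Dividing each factor by its mean and applying Lemma 12 gives $\|\prod a_j^{(u)}\|\le C_1u$. By the rank inequality,
$$\nu_n((C_1u,\infty))\le\sum\mathbb P(a_j>u).$$
Enlarge $C_1$ so that $\nu_n'$ is supported in $[0,2C_1]$. Since $|x-y|^r\le|x^r-y^r|$ for $x,y\ge0$, the quantile coupling gives
$$W_r(\nu_n,\nu_n')^r\le\int_0^\infty rs^{r-1}\big|\nu_n([0,s])-\nu_n'([0,s])\big|\,ds\le(2C_1)^rp+C_1^r\sum\mathbb E\,a_j^r1_{a_j>2}.$$
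By (1), this is $O(n^{-r\gamma/2})$. ∎

**Sharpness of Theorem 4.** Let the $x_j$ be symmetric $\pm1$ variables, and let $g(x)=\exp(x+|x|^{2+\gamma})$. The second moment of $\nu_n$ is $\exp(2n^{-\gamma/2})\cosh(2/\sqrt n)^n$, while that of $\nu$ is $e^2$. The supports are uniformly bounded. Hence $d_K$ and every $W_r$ are at least of order $n^{-\gamma/2}$.

For $g=\exp$ and identically distributed $x_j$ with finite nonzero third moment, Theorem 3 gives $d_K\asymp n^{-1/2}$.

**Sharpness of Theorem 1(a).** Take $a_0=1$ and $x_j=y_j/\sqrt n$, where the $y_j$ are free copies of a bounded centered $y$ with $\tau(y^3)\ne0$.

For free $a,a'$ of trace 1, the free cumulants satisfy
$$k_2(aa')=k_2(a)+k_2(a'),\qquad k_3(aa')=k_3(a)+k_3(a')+3k_2(a)k_2(a').$$
Hence
$$\tau(\Pi^3)-\tau(b^3)=\tau(y^3)\,n^{-1/2}-\tfrac32\,\tau(y^2)^2\,n^{-1}.$$
By Lemma 12, the expansion $U_\Pi(z)=\log|z|-\operatorname{Re}\sum_k\tau(\Pi^k)/(kz^k)$ holds on a circle independent of $n$, as does the corresponding expansion for $b$. Comparing third Fourier coefficients shows that $\sup|U_\Pi-U_b|$ is at least of order $n^{-1/2}$.
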